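\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\vp{\varphi}
\def\Pb{\mathbf P}
\def\Eb{\mathbf E}
\def\one{\mathbf 1}
\def\wh{\widetilde h}
\def\we{\widetilde\eta}

\title{Gaps between average heights in posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct finite posets, other than chains, in which any two average heights differ by at least $1-\ep$. This solves a 1985 problem of Saks, and disproves the conjecture that the optimal constant is $0.8657\ldots$ We also show that the two elements with the closest average heights can violate the bounds in the $\frac13$--$\frac23$ Conjecture.
\end{abstract}

\maketitle

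\section{Introduction}

The best general results on the \emph{$\frac13$--$\frac23$ Conjecture} start from one observation: a finite poset that is not a chain has two elements whose average heights are less than $1$ apart. Kahn and Saks~\cite{KS} proved that every such pair is reasonably balanced. A smaller constant in place of~$1$ would strengthen their theorem, and Saks~\cite{Saks} raised the problem of finding the optimal one. In this paper we show that the constant cannot be lowered.

Let $P$ be a finite poset and let $L$ be a uniformly random linear extension of~$P$. Put
\[
\delta(P;x,y):=\bigl|\Pb[L(x)<L(y)]-\Pb[L(y)<L(x)]\bigr|.
\]
The minimum of this quantity over $x\ne y$ is the \emph{sorting probability} $\delta(P)$. The conjecture asserts that $\delta(P)\le\frac13$ unless $P$ is a chain. The \emph{average height} of $x$ is $h(x):=\Eb[L(x)]$, and we write
\[
\eta(P):=\min_{x\neq y}\,|h(x)-h(y)|.
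\]
If $\eta(P)\ge1$, then the heights are exactly $1,\ldots,|P|$, and $P$ is a chain. The Kahn--Saks theorem says that $|h(x)-h(y)|<1$ implies $\delta(P;x,y)<\frac5{11}$.

Saks~\cite{Saks} found posets for which $\eta$ tends to
\[
\vartheta:=\frac14\prod_{k\ge1}\bigl(1-2^{-k}\bigr)^{-1}\approx0.8657,
\]
and it has been conjectured that $\eta(P)\le\vartheta$ for every $P$ that is not a chain; see \cite[\S13.4]{CP}. The conjecture is false, and so is every weakening of it to a constant below~$1$.

\begin{thm}\label{t:main}
For every $\ep>0$ there is a finite poset $P$, not a chain, such that $\eta(P)>1-\ep$.
\end{thm}

One could still hope that a pair attaining $\eta(P)$ always satisfies the $\frac13$--$\frac23$ Conjecture, for reasons that the size of the gap does not reveal. Our second result rules this out.

\begin{thm}\label{t:pair}
There is a finite poset $P$, not a chain, in which every pair with $|h(x)-h(y)|=\eta(P)$ has $\delta(P;x,y)>0.369$.
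\end{thm}

Heights have remained the main tool since~\cite{KS}. Brightwell, Felsner and Trotter~\cite{BFT} obtained $\delta(P)\le1/\sqrt5$ from three elements whose heights span at most~$2$. Aires, Chan, Pak and Panova~\cite{ACPP} recently lowered this bound by a small constant. Chan, Pak and Panova~\cite[\S5.3]{CPP} discuss the height method for Catalan posets, where their direct computation gives far more; that discussion was our starting point. For the \emph{largest} gap between consecutive heights, Haqi~\cite{Haq} proved a bound linear in the width. For the smallest gap, we know of no earlier example that exceeds~$\vartheta$. Our results concern the limits of the height method. They neither prove nor disprove the $\frac13$--$\frac23$ Conjecture.

The posets we build consist of many long parallel chains. The heights along each chain form an arithmetic progression, and the task is to make these progressions interlace almost perfectly. The offset of a progression is set by the element to which its chain is attached. To supply elements at the right heights without creating small gaps, we use copies of a poset whose value of $\eta$ is already large. The outcome has a larger value of~$\eta$, and we iterate.

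\subsection*{Notation}
We write $C_k$ for the chain with $k$ elements, $A+B$ for the disjoint union, and $A\oplus B$ for the ordinal sum with $A$ below~$B$. A set of reals is \emph{$\gamma$-dense} if every real number is within $\gamma$ of it modulo~$1$. To \emph{bias} a probability law by a positive function means to multiply by that function and normalize.

\section{Average heights via stems and strings}\label{s:stems}

A \emph{stem} is a finite poset $S$ with a greatest element $o$, together with weights $w(s)\ge0$ such that $w(o)>0$. The total weight is the \emph{flow} of~$S$. Let $F:S\to[0,\infty)$ be a random order-preserving map with density proportional to
\[
\exp\Bigl(-\sum_{s\in S}w(s)F(s)\Bigr).
\]
The \emph{length} of the stem is $\lambda:=\Eb[F(o)]$, and the \emph{depth} of $s$ is $d(s):=\Eb[F(o)-F(s)]$. A stem is \emph{$\alpha$-separated} if the depths of distinct elements differ by at least~$\alpha$. We grow stems downwards by the following rule.

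\begin{prop}\label{p:grow}
Let $S$ be a stem of flow $\vp$ and length $\lambda$, and let $B$ be a poset on $m$ elements with nonnegative weights. For a linear extension $\sigma$ of $B$, define the \emph{rates}
\[
W_l:=\vp+\sum_{y\in B:\ \sigma(y)\ge l}w(y),\qquad 1\le l\le m.
\]
Choose $\sigma$ with probability proportional to $1/(W_1\cdots W_m)$. In the stem $B\oplus S$, the elements of $S$ keep their depths, the length is $\lambda+\Eb\sum_l1/W_l$, and
\[
d(y)=\lambda+\Eb\sum_{l>\sigma(y)}\frac1{W_l}\qquad\text{for }y\in B.
\]
Every element of $B$ is deeper than every element of $S$ by at least $1/\vp$.
\end{prop}

\begin{proof}
In any stem, fix the order $s_1,\ldots,s_k$ of the values of $F$, and use their increments as coordinates. The increments are independent exponential variables with rates $w(s_l)+\dots+w(s_k)$. The mass of this order is the product of the inverse rates. For $B\oplus S$ the product splits into a factor for $B$ and a factor for $S$, which gives the formulas. The first increment in $S$ has mean $1/\vp$, so $d(s)\le\lambda-1/\vp$ for all $s\in S$. This gives the last claim.
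\end{proof}

We now join two stems $S$ and $S'$ by a finite family of \emph{strings}. String $i$ has a \emph{period} $K_i$, which is a positive integer, and real \emph{targets} $a_i,b_i\ge0$ such that $(a_i+b_i)/K_i$ is an integer. It also has \emph{feet} $s_i\in S$ and $s_i'\in S'$. The \emph{base string}, numbered~$0$, has $a_0=b_0=0$, and its feet are the greatest elements $o$ and~$o'$.

We say that the stems \emph{carry} the strings if the weight of each element is the sum of $1/K_i$ over the strings with a foot there. Both stems then have flow $\Phi:=\sum_i1/K_i$. The \emph{error} of string~$i$ is
\[
\tau_i:=\max\bigl\{|d(s_i)-a_i|,\ |d(s_i')-b_i|\bigr\}.
\]

Let $N$ be a large common multiple of the periods. The poset $P_N$ is generated by $S$, the dual of $S'$, and, for each~$i$, a new chain of
\[
n_i:=(N+a_i+b_i)/K_i-1
\]
elements lying above $s_i$ and below~$s_i'$. The first lemma locates all heights in~$P_N$.

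\begin{lemma}\label{l:glue}
Suppose that $S$ and $S'$ carry the strings, and let $\lambda$ be the length of~$S$. There are numbers $\Phi_N\to\Phi$ such that, as $N\to\infty$, the rescaled heights $H:=h/\Phi_N-\lambda$ in $P_N$ satisfy:
\begin{enumerate}
\item[(i)] $H(s)=-d(s)+o(1)$ for $s\in S$, and $H(s')=N+d(s')+o(1)$ for $s'\in S'$;
\item[(ii)] the $k$-th element of string $i$ has $|H-(kK_i-a_i)|\le\tau_i+o(1)$, uniformly in~$k$.
\end{enumerate}
The same holds if the laws of $F$ and $L$ are both biased by a fixed function of the order induced on~$S$.
\end{lemma}

We call $kK_i-a_i$ the \emph{nominal position} of the $k$-th element of string~$i$. The second lemma places a foot near a prescribed depth.

\begin{lemma}\label{l:step}
Let $G$ be a poset on $m$ elements whose heights are $\gamma$-dense, where $\gamma\le\frac12$. Let $S$ be a stem of flow $\vp$ and length $\lambda$, let $a\ge\lambda+(m+1)/\vp$, and let $\rho>0$. Put
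\[
\theta:=(m-1)\bigl((1+\rho/\vp)^m-1\bigr).
\]
There are $k\ge0$ and $x\in G$ with the following property. Give $x$ weight $\rho$, and give all other elements of $G\oplus C_k$ weight zero. Then in the stem $G\oplus C_k\oplus S$:
\begin{enumerate}
\item[(i)] $|d(x)-a|\le(\gamma+\theta)/\vp$;
\item[(ii)] the length is at most $a+(m+1)/\vp$;
\item[(iii)] the depths of distinct elements of $G$ differ by at least $(\eta(G)-2\theta)/\vp$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section~\ref{s:lemmas}. Part~(iii) shows that $G$ can be used without creating small gaps as long as the flow is at most $\eta(G)$. At larger flows we use $G=C_1$. Then $\gamma=\frac12$ and $\theta=0$, so the foot misses its target by at most $1/(2\vp)$.

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Call $g$ \emph{good} if for every $\gamma>0$ there is a finite poset $G$ with $\eta(G)\ge g$ whose heights are $\gamma$-dense. For $\gamma<\frac12$ such a poset is not a chain.

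The number $\frac12$ is good. Indeed, in $C_{2k}+C_1$ the heights are $j+j/(2k+1)$ for $1\le j\le2k$, together with $k+1$. They are more than $\frac12$ apart and $1/(2k+1)$-dense.

\begin{prop}\label{p:boost}
If $g\in[\frac25,1)$ is good, then so is every number less than $2g/(1+g)$.
\end{prop}

Since $2g/(1+g)>g$ on $(0,1)$, the proposition shows that every $g<1$ is good. This implies Theorem~\ref{t:main}. The rest of the section proves the proposition.

\subsection{The strings}\label{ss:strings}
Fix $0<\ep\le\frac1{15}$ and a number $\tau\ge1/(2(g-\ep))$, and put $\Delta:=1+2\tau$. We will choose parameters $Q$, $G$, $R$, $M$ and $N$, in this order.

Let $Q\ge6/\ep$ be an integer, and put
\[
q:=\lfloor gQ\rfloor,\qquad u:=\lfloor(Q-q+1)/\Delta\rfloor-1.
\]
Take $Q$ large enough that $u\ge1$ and $Q>\tau+1$. Call $1,\ldots,q-1$ the \emph{fine slots}, and call $q-1+k\Delta$, for $1\le k\le u$, the \emph{coarse slots}. Modulo~$Q$, each coarse slot is at distance at least $\Delta$ from $0$ and from every other slot.

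Choose $G$ with $\eta(G)\ge g$ and with $\ep/(2Q)$-dense heights, and let $m:=|G|$. Let $R\ge2(m+1)Q$ be a multiple of~$Q$. Let $M$ be a prime such that
\begin{equation}\label{eq:M}
M>Q,\qquad (m-1)\bigl((1+1/M)^m-1\bigr)\le\ep/(2Q).
\end{equation}
List the points of $(0,R)$ that are congruent to a slot modulo $Q$ as $c_1,\ldots,c_J$, with the fine ones first. Thus $J=(q+u-1)R/Q$.

The base string has period~$Q$. The other strings come in $J$ \emph{stages}. Stage $j$ has one string of period $M^jR$, with targets $a=M^jR-b$ and~$b$, for each real number $b$ such that
\begin{equation}\label{eq:stage}
b\equiv c_j \pmod R,\qquad M^{j-1}R<b<(M^j-M^{j-1})R.
\end{equation}
These strings are called fine or coarse according to~$c_j$. Note that $a$ lies in the same interval as~$b$. Therefore the targets $a$ of the non-base strings exceed~$R$, are at least $R$ apart, and increase from one stage to the next. The same holds for the targets~$b$.

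Each stage has total weight $(1-2/M)/R$. Hence the total weight $\psi$ of the base and fine strings, and the total weight $\Phi$ of all strings, are
\begin{equation}\label{eq:Phi}
\psi=\frac{1+(q-1)(1-2/M)}{Q},\qquad
\Phi=\frac{1+(q+u-1)(1-2/M)}{Q}.
\end{equation}
By the choice of $Q$ and $M$,
\begin{equation}\label{eq:flows}
g-\ep\le\psi\le g,\qquad g+\frac{1-g}{\Delta}-\ep\le\Phi\le1.
\end{equation}

Suppose now that two stems carry these strings, with errors at most $\ep$ on the fine strings and at most $\tau$ on the coarse strings. The base string has error zero. We claim that in $P_N$
\begin{equation}\label{eq:sep}
|H(x)-H(y)|\ge1-2\ep-o(1)
\end{equation}
whenever $x\ne y$ do not lie in the same stem.

The nominal positions on the base string are multiples of~$Q$. On a string of stage~$j$ they are congruent to $b$ modulo $M^jR$, and so to $c_j$ modulo~$R$. Hence all nominal positions are distinct, and they lie in $[Q,N-Q]$. Two of them are at least $1$ apart, and at least $\Delta=1+2\tau$ apart if one belongs to a coarse string. The claim now follows from Lemma~\ref{l:glue}.

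\subsection{The stems}\label{ss:build}
We construct $S$ from the targets~$a$. The construction of $S'$ from the targets $b$ is identical.

Start with one element $o$ of weight $1/Q$. This stem has length $Q\le R/2$. Treat the non-base strings in increasing order of their targets. For each one apply Lemma~\ref{l:step}, with $\rho$ the inverse of its period, and let $x$ be its foot. Use the poset $G$ for a fine string and $C_1$ for a coarse string.

The flow $\vp$ is always at least $1/Q$, so $(m+1)/\vp\le R/2$. By part~(ii) of the lemma, the length never exceeds the most recent target by more than $R/2$. The next target is larger by at least~$R$, so the lemma applies again.

For a fine string we have $\vp\le\psi\le g$ and $\rho/\vp\le1/M$. Thus $\theta\le\ep/(2Q)$ by~\eqref{eq:M}. The foot misses its target by at most~$\ep$, and the depths in the new copy of $G$ differ by at least $(g-2\theta)/\vp\ge1-\ep$. For a coarse string we have $\vp\ge g-\ep$, so the foot misses its target by at most~$\tau$.

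The finished stem is an ordinal sum of single elements and copies of~$G$, and its flow is at most~$1$. By Proposition~\ref{p:grow}, elements of different summands have depths at least $1$ apart. Hence the stem is $(1-\ep)$-separated.

\subsection{Conclusion}
Take $\tau=1/(2(g-\ep))$. By~\eqref{eq:sep}, Lemma~\ref{l:glue}(i) and~\eqref{eq:flows},
\[
\eta(P_N)\ \ge\ (1-2\ep)\Bigl(g+\frac{1-g}{1+1/(g-\ep)}-\ep\Bigr)-o(1).
\]
As $\ep\to0$, the main term tends to $2g/(1+g)$.

It remains to make the heights dense. By Lemma~\ref{l:glue}(ii), the height of the $k$-th element of the base string tends to $\Phi\lambda+kQ\Phi$ for each fixed~$k$. The prime $M$ is odd and exceeds $q+u-1$. So by~\eqref{eq:Phi}, the rational number $Q\Phi$ has denominator exactly~$M$. The limits for $1\le k\le M$ therefore form a coset of $\frac1M\mathbb Z$ modulo~$1$. The heights of $P_N$ are thus $1/M$-dense for large~$N$, and $M$ can be taken as large as we wish. This proves Proposition~\ref{p:boost} and Theorem~\ref{t:main}. \qed

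\begin{ex}
Starting from $\frac12$, successive rounds give values of $\eta$ arbitrarily close to $\frac23,\frac45,\frac89,\frac{16}{17},\ldots$ Three rounds suffice to pass~$\vartheta$.
\end{ex}

\section{Proof of Theorem~\ref{t:pair}}\label{s:pair}

We insert a five-element defect into a long Fibonacci poset. The two ends of a finite Fibonacci poset have small gaps, and we use strings to get rid of them. Put
\[
t:=\frac{\sqrt5-1}2,\qquad p_*:=\frac{t^2}{1+t^2}=\frac{5-\sqrt5}{10}.
\]
Note that $t=1/(1+t)$ and $t^2=1-t$.

\subsection{Tails}
A \emph{pointed poset} is a finite poset $C$ with a chosen minimal element~$y_0$. Form $C^\ell$ by adding a \emph{tail} $y_1,\ldots,y_\ell$, where each $y_i$ is placed below all earlier elements except~$y_{i-1}$.

Every linear extension of $C^\ell$ arises uniquely as follows. List $y_\ell,\ldots,y_1$, then list a linear extension of~$C$, and then swap some disjoint pairs $\{y_i,y_{i+1}\}$. The pair $\{y_0,y_1\}$ may be swapped only if $y_0$ is first in~$C$.

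The \emph{tailed law} on $C^\ell$ is the uniform law biased by $1+t\,\one[y_\ell\text{ is first}]$. Since $t=1/(1+t)$, deleting $y_\ell$ gives the tailed law on $C^{\ell-1}$. For $x\in C^{\ell-1}$, the number
\[
\wh(x):=\Eb[L(x)]-\ell,
\]
computed under the tailed law on $C^\ell$, therefore does not depend on~$\ell$. Let $\we(C)$ be the infimum of $|\wh(x)-\wh(y)|$ over distinct $x,y\in\bigcup_\ell C^\ell$.

Let $p_i$ be the probability that $y_i$ and $y_{i+1}$ are swapped. Then $p_0\le t^2$ and $p_{i+1}=t^2(1-p_i)$, that is, $p_{i+1}-p_*=-t^2(p_i-p_*)$. For $i\ge1$ we have $\wh(y_i)=1-i+p_{i-1}-p_i$, and so
\begin{equation}\label{eq:tail}
\wh(y_i)-\wh(y_{i+1})=1+p_{i-1}-2p_i+p_{i+1}=1+(1+t^2)^2(p_{i-1}-p_*).
\end{equation}
These gaps exceed $\frac25$, and their distance from $1$ shrinks by a factor $t^2$ at each step. Also $\wh(x)\ge1-p_0>\wh(y_1)$ for all $x\in C$. For $C=C_1$, the remaining gap is $1-2t^2+t^3>\frac25$, so $\we(C_1)>\frac25$.

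We also need a perturbed version of this law. Suppose that swapping $\{y_i,y_{i+1}\}$ carries a weight $\omega_i>0$, and that the bias is $1+r_\ell\one[y_\ell\text{ is first}]$ with $r_\ell\ge0$. Summing out $y_\ell,y_{\ell-1},\ldots$ in turn gives the bias $1+r_i\one[y_i\text{ is first}]$ on~$C^i$, where
\begin{equation}\label{eq:odds}
r_i=\frac{\omega_i}{1+r_{i+1}},\qquad\text{and hence}\qquad |r_i-t|\le|\omega_i-1|+t\,|r_{i+1}-t|.
\end{equation}

\begin{lemma}\label{l:tail}
For every $g<1$ there is a pointed poset $C$ with $\we(C)>g$.
\end{lemma}

This lemma is proved in Section~\ref{s:lemmas}.

\subsection{The poset}
Fix $C$ with $\we(C)>0.93$, and let $\ell$ be large. The poset $P$ has three parts.
\begin{itemize}
\item The upper part is $C^\ell$. We write $x_{6+i}$ for its element $y_{\ell-i}$.
\item The middle part is $C_3+C_2$, with $x_1\prec x_3\prec x_5$ and $x_2\prec x_4$.
\item The lower part is the dual of another copy of $C^\ell$. We write $x_{-i}$ for its element $y_{\ell-i}$.
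\end{itemize}
Each part lies entirely below the parts above it, except that $x_0$ and $x_1$ are incomparable, and so are $x_5$ and~$x_6$. The poset is self-dual via $x_i\mapsto x_{6-i}$.

Let $\alpha_j$ be the probability that $y_j$ is first in a uniform linear extension of~$C^j$. Then $\alpha_{j+1}=1/(1+\alpha_j)$, so $\alpha_j\to t$. The order induced on the middle part is uniform, biased by
\[
\bigl(1+\alpha_\ell\one[x_1\text{ is first}]\bigr)\bigl(1+\alpha_\ell\one[x_5\text{ is last}]\bigr).
\]
As $\ell\to\infty$, the ten orders have the following limiting weights:
\[
\begin{array}{c|l}
(1+t)^2&12345,\ 13245,\ 12435\\
1+t&21345,\ 21435,\ 24135,\ 12354,\ 13254,\ 13524\\
1&21354
\end{array}
\]
The total is $Z:=13+9t$. Let $\bar p_i$ be the probability that $x_{i+1}$ precedes~$x_i$. In the limit,
\[
\bar p_1=\bar p_2=\bar p_3=\bar p_4=\frac{4+3t}{Z},\qquad
\bar p_0=\bar p_5=\frac{3+3t}{Z}.
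\]
The only other inversions involving the middle part are $x_4$ before $x_1$ and $x_5$ before~$x_2$. Each has limiting probability $(1+t)/Z$. It follows that
\begin{align*}
h(x_4)-h(x_3)&\to1-(1+t)/Z=0.912\ldots,\\
h(x_5)-h(x_4)&\to1-1/Z=0.946\ldots,\\
h(x_6)-h(x_5)&=1+(2+t)/Z+\bar p_6-\bar p_5+o(1).
\end{align*}

Next we bound the gaps in the upper part. For $i\ge5$ we have $\bar p_{i+1}=(1-\alpha_{\ell+5-i})(1-\bar p_i)$. Since $|(3+3t)/Z-p_*|<0.015$, we get $|\bar p_i-p_*|\le0.015+o(1)$ uniformly for $5\le i\le2\ell/3$. Hence $h(x_6)-h(x_5)>1$, and
\[
h(x_{i+1})-h(x_i)=1+\bar p_{i-1}-2\bar p_i+\bar p_{i+1}\ge0.94-o(1)
\]
for $6\le i\le2\ell/3-1$.

The order on the upper part is uniform, biased by $1+r_\ell\one[y_\ell\text{ is first}]$ for some $r_\ell\in[0,1]$. By~\eqref{eq:odds} with all $\omega_i=1$, the law induced on $C^j$ for $j=\lceil2\ell/3\rceil$ is within $o(1)$ of the tailed law in total variation. The positions of two elements of $C\cup\{y_1\}$, or of two consecutive tail elements, differ by a bounded amount. So all gaps in $C^{j-1}$ are at least $0.93-o(1)$. The two ranges together cover the upper part, and duality covers the lower part.

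For large $\ell$, the only pairs attaining $\eta(P)$ are therefore $(x_2,x_3)$ and $(x_3,x_4)$. For both of them,
\[
\delta(P;x,y)\ \to\ 1-\frac{2(4+3t)}{13+9t}=0.3692\ldots
\]
This proves Theorem~\ref{t:pair}. \qed

\section{Proof of lemmas}\label{s:lemmas}

\subsection{Proof of Lemma~\ref{l:glue}}
Let $\lambda'$ be the length of $S'$, let $T:=N+\lambda+\lambda'$, and let $n:=|P_N|$. Take $F$ uniformly from the order-preserving maps $P_N\to[0,T]$. This set is a dilate of the order polytope~\cite{Sta}, and it splits into congruent simplices indexed by linear extensions. On each simplex the values of $F$ are the order statistics of $n$ uniform points. Hence $\Eb[F(x)]=Th(x)/(n+1)$.

Put $\Phi_N:=(n+1)/T$. Since $n=\Phi N+O(1)$, we have $\Phi_N\to\Phi$. Moreover, $H(x)=\Eb[F(x)]-\lambda$.

Let $U:=F$ on $S$ and $V:=T-F$ on~$S'$. These are nonnegative order-preserving maps on the two stems. Integrating out the strings shows that their joint density is proportional to
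\[
\one\bigl[U(o)+V(o')<T\bigr]\ \prod_i\Bigl(1-\frac{U(s_i)+V(s_i')}{T}\Bigr)^{n_i}.
\]
Because $n_i/T\to1/K_i$, this converges pointwise to the product of the unnormalized densities of the two stems. Every factor lies in $[0,1]$ on the support. For large $N$, the factor with $i=0$ is at most
\[
\exp\bigl(-(U(o)+V(o'))/(2K_0)\bigr).
\]
Every coordinate lies between $0$ and $U(o)+V(o')$, so dominated convergence applies to the total mass and to the first moments. We obtain $\Eb[U(s)]\to\lambda-d(s)$ and $\Eb[V(s')]\to\lambda'-d(s')$, which is~(i).

Given $U$ and $V$, the values on string $i$ are the order statistics of $n_i$ uniform points between $F(s_i)$ and $F(s_i')$. Its $k$-th element therefore has
\[
H=(1-\beta)H(s_i)+\beta H(s_i'),\qquad\text{where }\beta:=k/(n_i+1).
\]
Since $kK_i-a_i=(1-\beta)(-a_i)+\beta(N+b_i)$, part~(ii) follows from~(i).

A bias is constant on each simplex, bounded, and independent of the values on the strings. So it does not affect any of these steps. \qed

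\subsection{Proof of Lemma~\ref{l:step}}
Write $h_G$ for the heights in~$G$. By density, there are $x\in G$ and an integer $k$ such that
\[
\bigl|\vp(a-\lambda)-\bigl(k+m-h_G(x)\bigr)\bigr|\le\gamma.
\]
Since $\vp(a-\lambda)\ge m+1$, we have $k\ge0$. By Proposition~\ref{p:grow}, the stem $C_k\oplus S$ has flow $\vp$ and length $\lambda+k/\vp$.

Now add $G$, and put $\kappa:=1+\rho/\vp$. Each rate equals $\vp$ or $\kappa\vp$. The probability of a linear extension $\sigma$ of $G$ is proportional to $\kappa^{-\sigma(x)}$, so it is within a factor $\kappa^{m-1}$ of its uniform probability. For $y\in G$, the quantity $\vp\,\Eb\sum_{l>\sigma(y)}1/W_l$ is therefore within a factor $\kappa^m$ of $m-h_G(y)$. As $0\le m-h_G(y)\le m-1$, this gives
\[
\Bigl|d(y)-\lambda-\frac{k+m-h_G(y)}{\vp}\Bigr|\le\frac{\theta}{\vp}.
\]
Parts~(i) and~(iii) follow. The new length is at most
\[
\lambda+(k+m)/\vp\ \le\ a+(h_G(x)+\gamma)/\vp\ \le\ a+(m+1)/\vp,
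\]
which is~(ii). \qed

\subsection{Proof of Lemma~\ref{l:tail}}
Suppose that $\we(C)\ge g$, where $\frac25\le g<1$. We construct pointed posets $C'$ such that $\we(C')$ exceeds any given number below $g+(1-g)/49$. Starting from $C_1$ and iterating then proves the lemma.

The number $g$ is good by Section~\ref{s:main}. Use the strings of \S\ref{ss:strings} with $\tau=24$, so that $\Delta=49$. Take $R$ large in terms of $C$ and $\ep$, and then take $M$ large. Below, constants implied by $O(\cdot)$ depend only on~$C$.

Build $S'$ as in \S\ref{ss:build}. For $S$, follow \S\ref{ss:build} only through the fine strings. This gives a stem $S_1$ of flow $\psi\in[\frac13,g]$ and some length~$\lambda_1$. Every coarse target $a$ is at least $\lambda_1+R/2$. We will take $S=C^\ell\oplus S_1$, biased by $1+t\,\one[y_\ell\text{ is first}]$, with all coarse feet on the tail.

\smallskip
\noindent\emph{Placing the feet.}
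Let $\nu:=|C|$, and put
\[
\vp_i:=\psi+w(y_1)+\dots+w(y_i),\qquad
z_i:=\lambda_1+\frac\nu\psi+\sum_{1\le k<i}\frac1{\vp_k}.
\]
Treat the coarse targets $a$ in increasing order, and let the foot for $a$ be the first $y_i$ with $z_i\ge a$. This is well defined because $z_i$ depends only on the weights of $y_1,\ldots,y_{i-1}$. The $z_i$ grow in steps of size at most~$3$. So the feet are distinct, satisfy $|z_i-a|\le3$, and have $i\ge R/6-\nu>2$. Let $j$ be the index of the last foot plus~$2$, and let $\ell:=j+3$.

Apply Proposition~\ref{p:grow} with $B=C^\ell$, the law of $\sigma$ being biased as above. The top $\nu$ positions have rate~$\psi$. The $i$-th position below them has rate~$\vp_i$, unless $y_i$ and $y_{i+1}$ are swapped. In that case it has rate
\[
\vp_i':=\vp_i-w(y_i)+w(y_{i+1}).
\]
All rates are at least $\frac13$, and the total weight is at most~$1$. Hence $\sum_i|1/\vp_i'-1/\vp_i|\le18$. A tail element moves by at most one position, which changes its depth by at most~$3$. Thus $|d(y_i)-z_i|\le21$, and each coarse foot misses its target by at most $\tau=24$.

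\smallskip
\noindent\emph{Gaps in the stem.}
The swaps have weights $\omega_0=\omega_1=1$ and $\omega_i=\vp_i/\vp_i'=1+O(1/M)$. Since $r_\ell=t$, inequality~\eqref{eq:odds} gives $r_i=t+O(1/M)$ for all~$i$. In particular, the order on $C^2$ is within $O(1/M)$ of the tailed law. As $y_1$ and $y_2$ have weight zero, it follows that
\[
d(x)=\lambda_1+\frac{\nu-\wh(x)}{\psi}+O(1/M)\qquad\text{for }x\in C\cup\{y_1\}.
\]
The swap probabilities $p_i'$ in the stem satisfy $p_0'=p_0+O(1/M)$ and
\[
p_{i+1}'=(1-p_i')\,\frac{r_{i+1}}{1+r_{i+1}}.
\]
This recursion is a contraction, so $p_i'=p_i+O(1/M)$ uniformly in~$i$.

The difference $d(y_{i+1})-d(y_i)$ is the expectation of a signed sum of at most three inverse rates, each equal to $1/\vp_i+O(1/M)$. The signed number of terms has mean $1+p_{i-1}'-2p_i'+p_{i+1}'$. Therefore
\begin{equation}\label{eq:dgap}
d(y_{i+1})-d(y_i)=\frac{\wh(y_i)-\wh(y_{i+1})}{\vp_i}+O(1/M)\qquad\text{for }1\le i\le\ell-2.
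\end{equation}

Before the first foot, we have $\vp_i=\psi\le g$ and the numerator is at least~$g$. From the first foot on, we have $\vp_i\le1$, and by~\eqref{eq:tail} the numerator is within $\ep/2$ of~$1$, since $R$ is large. Together with the last claim of Proposition~\ref{p:grow}, this shows that the depths in $S\smallsetminus\{y_\ell\}$ are at least $1-\ep$ apart.

\smallskip
\noindent\emph{The new pointed poset.}
Form $P_N$ from $S$ and $S'$, and let
\[
C':=P_N\smallsetminus\{y_{j+1},y_{j+2},y_{j+3}\},
\]
pointed at~$y_j$. Then $P_N=(C')^3$, and the biased law on $P_N$ is the tailed law. By Lemma~\ref{l:glue} and~\eqref{eq:sep}, the heights of the elements of $(C')^2$ are at least $(1-2\ep)\Phi-o(1)$ apart.

Since $\vp_{j+1}=\Phi$, Lemma~\ref{l:glue}(i) and~\eqref{eq:dgap} show that the gap between $y_{j+1}$ and $y_{j+2}$ is within $\ep$ of $1$ for large~$N$. By~\eqref{eq:tail} applied to~$C'$, all later gaps in its tail are closer still to~$1$. Hence
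\[
\we(C')\ \ge\ (1-2\ep)\Bigl(g+\frac{1-g}{49}-\ep\Bigr)-o(1).
\]
Since $\ep$ is arbitrary, this completes the proof. \qed

\section{Final remarks and open problems}

\subsection{}
Posets with $\eta$ close to $1$ are far from being counterexamples to the $\frac13$--$\frac23$ Conjecture. Let the \emph{range} $\pi$ of $P$ be the largest number of elements incomparable to a single element. If $P$ is not a chain, then
\begin{equation}\label{eq:range}
1-\eta(P)\ \ge\ \frac1{4\pi^2(\pi+1)^2}.
\end{equation}
Aires~\cite{Air}, building on Aires and Kahn~\cite{AK}, proved that $\delta(P)\to0$ as $\pi\to\infty$. So along any sequence of posets other than chains, $\eta\to1$ forces $\delta\to0$.

We prove~\eqref{eq:range} using the displacements from~\cite{ACPP}. We may assume that $P$ is not an ordinal sum. List its elements as $v_1,\ldots,v_n$ in order of height, and put $e_i:=h(v_i)-i$ and $\ep:=1-\eta(P)$. Then $e_{i+1}\ge e_i-\ep$.

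There is a minimal element other than~$v_1$, and it comes first with probability at least $1/(\pi+1)$. Hence $e_1\ge1/(\pi+1)$. Since the $e_i$ sum to zero, some partial sum $e_1+\dots+e_i$ is at least $e_1^2/(2\ep)$. On the other hand, this partial sum is the expected number of inverted pairs $v_a,v_b$ with $a\le i<b$. Incomparable elements have $b-a<2\pi$, so there are at most $2\pi^2$ such pairs. This gives~\eqref{eq:range}.

\subsection{}
In the posets of Theorem~\ref{t:main}, any $k+1$ heights span more than $k(1-\ep)$. So the bound $2$ on the span of the triples in~\cite{BFT} cannot be lowered either, and passing to longer runs of consecutive elements does not help.

\subsection{}
Our posets are enormous, and their width grows with each round. How quickly can $\eta(P)$ approach $1$ in terms of $|P|$? Is $\eta$ bounded away from $1$ on posets of bounded width that are not chains? Is $\vartheta$ optimal for series-parallel posets?

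\subsection{}
The tails in Section~\ref{s:pair} are pieces of Brightwell's infinite Fibonacci poset~\cite{Bri}, for which the bound in~\cite{BFT} is sharp. Lemma~\ref{l:tail} says that this poset can be cut off at one end without creating a gap much smaller than~$1$.

Consider the least constant $c$ such that, in every finite poset other than a chain, some pair attaining $\eta(P)$ has $\delta(P;x,y)\le c$. By Theorem~\ref{t:pair} and~\cite{KS}, we have $0.369<c\le\frac5{11}$. It would be interesting to determine~$c$.

\end{document}
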